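\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\D{\mathbb D}
\newcommand\e{{\rm e}}
\newcommand\qed{\hfill $\square$}
\newcommand\dist{{\rm dist}}
\renewcommand\Re{{\rm Re}\,}

\title{\bf On superexponential decay for Toeplitz operators with compactly supported symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} \emph{We construct a non-zero, real, continuous, compactly supported symbol whose Toeplitz operator on the weighted Bergman space $\mathfrak B_\alpha$ has approximation numbers $a_n \leq \exp\big(-n(\log n)^{1-o(1)}\big)$ for all large $n$. The geometric lower bound, known for positive and for radial symbols, can therefore fail along every subsequence. In the other direction, we prove that every non-zero bounded symbol with compact support satisfies $a_n\geq \e^{-Cn^2}$ infinitely often. Consequences for the Fock space are given.}

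\section{Introduction}

Let $\D$ be the open unit disk, $m$ the planar Lebesgue measure and, for a fixed $\alpha>-1$, let $dm_\alpha=\frac{\alpha+1}{\pi}(1-|z|^2)^\alpha\,dm$. The Bergman space $\mathfrak B_\alpha$ consists of the analytic functions in $L^2(\D,m_\alpha)$. If $V$ is a bounded measurable function with compact support in $\D$, the \emph{Toeplitz operator} with symbol $V$ is the compact operator $T_V$ on $\mathfrak B_\alpha$ given by
\begin{displaymath}
\langle T_Vf,g\rangle=\int_\D V f\,\overline g\,dm_\alpha .
\end{displaymath}

The \emph{approximation} (or \emph{singular}) \emph{numbers} of a compact operator $T$ between Hilbert spaces are $a_n(T)=\inf\{\|T-R\|\,;\ {\rm rank}\,R<n\}$. We use the following standard facts (\cite{GK}, Chapter~II). First,
\begin{equation}\label{ideal}
a_n(ATB)\leq\|A\|\,a_n(T)\,\|B\|,\qquad a_{r+s+1}(S+T)\leq a_{r+1}(S)+a_{s+1}(T).
\end{equation}
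Next, $a_{r+1}(T)\leq\|T_{|Y}\|$ for every subspace $Y$ of codimension at most $r$. Finally, for all orthonormal systems $(e_i)$ and $(f_l)$,
\begin{equation}\label{det}
\big|\det\big(\langle Te_i,f_l\rangle\big)_{1\leq i,l\leq n}\big|\leq a_1(T)\cdots a_n(T).
\end{equation}

Suppose that $V\geq0$, and that $V$ is bounded away from $0$ on some disk. Then $T_V=R_\mu^*R_\mu$, where $R_\mu\colon\mathfrak B_\alpha\to L^2(\mu)$ is the restriction operator and $\mu=Vm_\alpha$. Li, Queff\'elec and Rodr\'{\i}guez-Piazza (\cite{LQR}, Section~3) used such operators to show that the approximation numbers of a composition operator never decay faster than geometrically. Their argument gives $a_n(T_V)\geq c\,r^n$ for some $c,r>0$.

When $V$ changes sign, its positive and negative parts may cancel, and the comparison with a small disk is lost. The basic general result is then qualitative (\cite{Lu}; see \cite{Ro-survey} for its history).

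\begin{theorem}[Luecking]
If $T_V$ has finite rank, then $V=0$ almost everywhere.
\end{theorem}

The problem of lower bounds for symbols of variable sign was taken up by Pushnitski and Rozenblum \cite{PR}, in connection with the Landau Hamiltonian. Working in the Fock space, they showed that the singular numbers behave as for a positive symbol when $V_+$ and $V_-$ are comparable to the indicator functions of two Lipschitz domains with disjoint closed convex hulls. Rozenblum \cite{Ro} then treated all \emph{radial} symbols with compact support, in Bergman and Fock spaces, and obtained lower asymptotic bounds of the same order as in the positive case. These works leave open the general question, even in its weakest form:
\begin{equation}\label{question}
\text{does $V\neq0$ imply }\ \limsup_{n\to\infty}\,[a_n(T_V)]^{1/n}>0\ ?
\end{equation}

The aim of this paper is to answer \eqref{question} in the negative. This requires control of the whole sequence $(a_n)$, and we obtain a real continuous symbol for which, for every $\gamma<1$,
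\begin{equation}\label{intro-upper}
a_n(T_V)\leq\e^{-n(\log n)^\gamma}\qquad\text{for \emph{all} large }n .
\end{equation}
We also show that this phenomenon has a limit. For every $V\neq0$ there is a constant $C$ such that
\begin{equation}\label{intro-lower}
a_n(T_V)\geq\e^{-Cn^2}\qquad\text{for infinitely many }n.
\end{equation}
The exact threshold between \eqref{intro-upper} and \eqref{intro-lower} is not determined here.

Both proofs have points of resemblance with \cite{LQR}. There, lower bounds come from estimating the product $a_1\cdots a_n$, or from testing the operator at $n$ points whose Carleson constant is under control; and the ratio of the geometric decay is tied to the size of the set on which functions are restricted. Analogues of the first two devices appear in the proof of \eqref{intro-lower}. For \eqref{intro-upper} the size of the set also matters. A symbol carried by a disk of radius $\rho$ costs only a rank $N/\log(1/\rho)$ at precision $\e^{-N}$. We arrange that, at each precision, a few very small disks account for nearly all the rank, and that these disks change with $N$.

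We borrow the following ideas. The passage to symmetric functions of $n$ variables is Luecking's \cite{Lu}. Unimodular weights $\e^{P-\overline P}$, with $P$ analytic, are those of Bukhgeim \cite{Bu}. The computation in Lemma~\ref{Toda} is the classical one behind the determinantal solutions of the two-dimensional Toda lattice. Reduction modulo the functions $y'+iP'y$ is standard for oscillatory integrals (see \cite{Ma}), and our infinite products are of the type introduced by Bagemihl, Erd\H{o}s and Seidel \cite{BES}.
\medskip

We need one more notation. For $R>0$, let $H^2_R$ be the Hardy space of the disk $D(0,R)$, with $\|f\|_R^2=\sum_k|\widehat f(k)|^2R^{2k}$. If $V$ is integrable, with compact support in that disk, $A_V$ is the operator on $H^2_R$ defined by
\begin{displaymath}
\langle A_Vf,g\rangle=\int Vf\,\overline g\,dm .
\end{displaymath}
We write $\partial=\partial/\partial z$, and the constants $C$ may change from line to line.
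\medskip

Here is the plan. Section~\ref{prelim} contains three elementary lemmas. The lower bound \eqref{intro-lower} is proved in Section~\ref{lower} (Theorem~\ref{Lower}). The counterexample is built in Section~\ref{fast} (Theorem~\ref{Main}), which is independent of Section~\ref{lower}. In Section~\ref{fock}, both results are carried over to the Fock space.

\section{Preliminary lemmas}\label{prelim}

The lemmas of this section serve in the proof of Theorem~\ref{Main}. The first one is the estimate for small disks mentioned above. Note that
\begin{equation}\label{point}
|f(z)|\leq2\,\|f\|_4\qquad\text{for }f\in H^2_4,\ |z|\leq3 .
\end{equation}

\begin{lemma}\label{Small}
Suppose that $|V|\leq1$ and that $V$ vanishes outside $\overline D(c,\rho)$, where $|c|\leq2$ and $\rho\leq1/4$. Then, on $H^2_4$, we have $a_{r+1}(A_V)\leq\rho^r$ for every $r\geq0$.
\end{lemma}

\noindent{\bf Proof.} If $f$ vanishes to order $r$ at $c$, then \eqref{point} and Schwarz's lemma give $|f|\leq2\rho^r\|f\|_4$ on $D(c,\rho)$. Hence $\|A_Vf\|_4\leq4\pi\rho^{r+2}\|f\|_4\leq\rho^r\|f\|_4$. \qed
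\medskip

The second one is a quantitative form of the principle of non-stationary phase.

\begin{lemma}\label{Phase}
Let $u\in C_c^\infty(\D)$, let $K\geq1$ be an integer, and assume that
\begin{displaymath}
|\partial^ku|\leq M\,k!\,(2\varepsilon)^{-k},\qquad 0\leq k\leq K .
\end{displaymath}
Let $P,F,G$ be analytic on the $\varepsilon$-neighbourhood of the support of $u$, with $|F|\leq1$, $|G|\leq1$ and $|P'|\geq R$ there. Then
\begin{displaymath}
\Big|\int uF\,\overline G\,\e^{i(P+\overline P)}\,dm\Big|\leq2\pi M\Big(\frac K{\varepsilon R}\Big)^K .
\end{displaymath}
\end{lemma}

\noindent{\bf Proof.} Put $W=\e^{i(P+\overline P)}$ and $Ly=\partial(y/P')$. Since $\partial(\overline GW)=iP'\overline GW$, integrating by parts $K$ times turns our integral into $i^K\int L^K(uF)\,\overline GW\,dm$.

At a point $z_0$ of the support of $u$, the value $L^K(uF)(z_0)$ depends on $u$ only through the $\partial^ku(z_0)$, $k\leq K$. We may thus replace $u$ by the polynomial $\sum_{k\leq K}\partial^ku(z_0)(z-z_0)^k/k!$, which is bounded by $2M$ on $D(z_0,\varepsilon)$. By Cauchy's inequality, applying $L$ and reducing the radius by $\varepsilon/K$ multiplies the supremum by at most $K/(\varepsilon R)$. The result follows, since $|W|=1$. \qed
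\medskip

The third one gives a polynomial substitute for the Dirac mass.

\begin{lemma}\label{Kernel}
For each integer $N\geq1$, there is a polynomial $p_N$ of degree $<641N$, with $|p_N|\leq CN^2$ on $[0,4]$, having the following property. Let $H$ be measurable, with $|H|\leq1$ and $H=0$ outside $\D$. Suppose that $H=F\overline G$ on $D(0,3/4)$, where $F,G$ are analytic and bounded by $1$ on that disk. Then, for $|\omega|\leq1/4$,
\begin{displaymath}
\Big|\int p_N(|w-\omega|^2)\,H(w)\,dm(w)-H(\omega)\Big|\leq CN^2\,4^{-N}.
\end{displaymath}
\end{lemma}

\noindent{\bf Proof.} Let $\Lambda$ be the reproducing kernel at the point $0$ of the polynomials of degree $<321N$ in $L^2(0,4)$. Expanding in Legendre polynomials, we see that $|\Lambda|\leq\sum_{k<321N}(2k+1)/4\leq CN^2$ on $[0,4]$. Put $S(x)=(1-x/4)^{320N}$ and $p_N=\Lambda S/\pi$.

Let $\varphi(x)$ be the mean of $H$ on the circle of center $\omega$ and radius $\sqrt x$. The integral in the statement equals $\int_0^4\Lambda S\varphi\,dx$. For $x<1/4$, Parseval's formula and Cauchy's inequalities give $\varphi(x)=\sum_kc_kx^k$, with $c_0=H(\omega)$ and $|c_k|\leq4^k$. If $\varphi_N=\sum_{k<N}c_kx^k$, then $\int_0^4\Lambda S\varphi_N\,dx=H(\omega)$.

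On $[0,1/16]$ we have $|\varphi-\varphi_N|\leq2\cdot4^{-N}$. On $[1/16,4]$ we have $|\varphi-\varphi_N|\leq2\cdot16^N$ and $S\leq\e^{-5N}$. Hence $S\,|\varphi-\varphi_N|\leq2\cdot4^{-N}$ on $[0,4]$, which proves the lemma. \qed

\section{A lower bound}\label{lower}

\begin{theorem}\label{Lower}
Let $V$ be bounded, with compact support in $\D$, and not almost everywhere zero. There is a constant $C$ such that $a_n(T_V)\geq\e^{-Cn^2}$ for infinitely many $n$.
\end{theorem}

The inclusion $H^2_1\subset\mathfrak B_\alpha$ is a contraction. By \eqref{ideal}, after absorbing the density of $m_\alpha$ into $V$, it is enough to prove the theorem for $A_V$ on $H^2_1$. Multiplying $V$ by a constant, we assume that $|V|\leq1$ and $\|A_{|V|}\|\leq1$. Then $\|A_{V'}\|\leq1$ whenever $|V'|=|V|$.

We first show that $a_1\cdots a_n$ is not too small once $V$ has been multiplied by a suitable unimodular function.

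\begin{lemma}\label{Twist}
There is a constant $C_1>0$ such that, for every large $n$, some polynomial $P$ with $\sup_\D|P|\leq\e^{C_1n}$ satisfies
\begin{displaymath}
\prod_{k=1}^na_k\big(A_{V\e^{P-\overline P}}\big)\geq\e^{-C_1n^2}.
\end{displaymath}
\end{lemma}

\noindent{\bf Proof.} 1. \emph{Choice of $n$ points.} Fix $\chi\in C_c^\infty(\D)$ with $\chi\geq0$ and $\int\chi\,dm=1$. Put $\chi_w(z)=\rho^{-2}\chi((z-w)/\rho)$ and $V_\rho(w)=\int\chi_wV\,dm$. Since $V_\rho\to V$ in $L^1$ as $\rho\to0$, there is $c\in(0,1)$ such that the compact set $E=\{|V_\rho|\geq c\}$ has area at least $c$ for all small $\rho$. Put $b=\pi/(2c)$ and take $\rho=\frac14(2\e^b)^{-n}$, with $n$ large.

Choose $w_1,\ldots,w_n\in E$ maximizing $\prod_{i<l}|w_i-w_l|$. For every $w$, the mean of $\log|z-w|$ over $z\in E$ is at least $-b$. Therefore
\begin{displaymath}
\prod_{l\neq i}|w_i-w_l|=\max_{z\in E}\prod_{l\neq i}|z-w_l|\geq\e^{-bn}.
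\end{displaymath}
In particular $|w_i-w_l|\geq4\rho$ for $i\neq l$. On the polydisk $\Pi=\prod_iD(w_i,\rho)$, which lies in $\D^n$, we thus have
\begin{equation}\label{sep}
|z_i-z_l|\geq2\rho\quad(i\neq l),\qquad\prod_{l\neq i}|z_i-z_l|\geq(2\e^b)^{-n}.
\end{equation}

2. \emph{Symmetric coordinates.} Define $y\colon\C^n\to\C^n$ by $y_k(z)=\frac1k\sum_iz_i^k$, $1\leq k\leq n$. This map is onto, and $y(z)$ determines $z$ up to a permutation. Its Jacobian matrix is the Vandermonde matrix, whose determinant we denote by $\delta(z)$. Define $\mathcal V$ on $\C^n$ by $\mathcal V(y(z))=\prod_iV(z_i)$. For $t\in\C^n$, put $t\cdot y=\sum_kt_ky_k$ and $P_t(z)=\sum_kt_kz^k/k$. Changing variables and expanding $|\delta|^2$, we get
\begin{equation}\label{Fourier}
\begin{split}
\int_{\C^n}\e^{t\cdot y-\overline{t\cdot y}}\,\mathcal V(y)\,dy
&=\frac1{n!}\int_{\C^n}|\delta(z)|^2\prod_i\big(V\e^{P_t-\overline{P_t}}\big)(z_i)\,dm^{\otimes n}(z)\\
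&=\det\Big(\int z^a\,\overline z^{\,a'}\,V\e^{P_t-\overline{P_t}}\,dm\Big)_{0\leq a,a'<n}.
\end{split}
\end{equation}

3. \emph{A test function.} The map $y$ is injective on $\Pi$. Define $\phi\in C_c^\infty(y(\Pi))$ by $\phi(y(z))=|\delta(z)|^{-2}\prod_i\chi_{w_i}(z_i)$ for $z\in\Pi$. Then
\begin{displaymath}
\|\phi\|_1=1,\qquad\Big|\int\phi\,\mathcal V\,dy\Big|=\prod_i|V_\rho(w_i)|\geq c^n .
\end{displaymath}
The entries of the inverse Vandermonde matrix are the coefficients of the Lagrange polynomials, so that they are at most $\e^{Cn}$ on $\Pi$, by \eqref{sep}. Moreover $|\nabla\log|\delta|^2|\leq Cn^2/\rho$ on $\Pi$, and $\|\nabla\chi_{w_i}\|_1\leq C/\rho$. Hence $\|\nabla\phi\|_1\leq\e^{Cn}$.

Fix an even probability density $\gamma$ on $\R$, with a finite first moment and with Fourier transform supported in $[-1,1]$. On $\C^n=\R^{2n}$, put $\Gamma(x)=\prod_{l\leq2n}S\gamma(Sx_l)$. If $S=\e^{C'n}$ with $C'$ large enough, then
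\begin{displaymath}
\|\phi-\phi*\Gamma\|_1\leq CnS^{-1}\|\nabla\phi\|_1\leq c^n/2 .
\end{displaymath}
Since $|\mathcal V|\leq1$, it follows that $\|\mathcal V*\Gamma\|_\infty\geq c^n/2$. By Fourier inversion, there is $t$, with $|t_k|\leq S$ for all $k$, for which \eqref{Fourier} has modulus at least $\frac12c^nS^{-2n}$. We conclude by \eqref{det}, with $P=P_t$. \qed
\medskip

The twist in Lemma~\ref{Twist} is very large, and the ideal property would not allow us to remove it at a reasonable price. We shall use a maximum principle instead. Let $A$ be a compact operator and $Z$ a contraction on a Hilbert space. For $\tau\in\C$, put
\begin{displaymath}
A(\tau)=\e^{-\overline\tau Z^*}A\,\e^{\tau Z},\qquad u_k(\tau)=\sum_{i=1}^k\log a_i\big(A(\tau)\big),\qquad u_0=0 .
\end{displaymath}
The functions $u_k$ are almost subharmonic wherever the singular numbers have a gap.

\begin{lemma}\label{Toda}
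Let $k\geq1$ and $u_k(\tau_0)>-\infty$. There is a smooth function $v\leq u_k$ near $\tau_0$, with $v(\tau_0)=u_k(\tau_0)$ and
\begin{displaymath}
\Delta v(\tau_0)\geq-4k\,\frac{a_{k+1}(A(\tau_0))}{a_k(A(\tau_0))}\,\cdot
\end{displaymath}
\end{lemma}

\noindent{\bf Proof.} Replacing $A$ by $A(\tau_0)$, we assume that $\tau_0=0$. Let $S$ be the diagonal matrix with entries $a_1(A),\ldots,a_k(A)$. The Schmidt decomposition provides isometries $E,F$, defined on $\C^k$, such that
\begin{displaymath}
AE=FS,\qquad F^*A=SE^*,\qquad\|A-FSE^*\|=a_{k+1}(A).
\end{displaymath}
Put $M(\tau)=F^*A(\tau)E$ and $v=\log|\det M|$. By \eqref{det}, $v\leq u_k$, with equality at $0$. At that point we have $M=S$, $\partial M=SE^*ZE$, $\overline\partial M=-F^*Z^*FS$ and $\partial\overline\partial M=-F^*Z^*AZE$. Hence
\begin{align*}
\partial\overline\partial\log\det M&={\rm tr}\,\big[S^{-1}(\partial\overline\partial M-\overline\partial M\,S^{-1}\partial M)\big]\\
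&=-{\rm tr}\,\big[S^{-1}F^*Z^*(A-FSE^*)ZE\big].
\end{align*}
The last trace has modulus at most $k\,a_{k+1}(A)/a_k(A)$, and $\Delta=4\partial\overline\partial$. \qed

\begin{lemma}\label{Circles}
Assume that $\|A(\tau)\|\leq1$ for all $\tau\in\C$, and that $k^{-2}\log a_k(A)\to-\infty$. For every $\lambda>0$ there is $R_0$, depending only on $\lambda$ and on the sequence $(a_k(A))$, such that for $R\geq R_0$, $|\tau|\leq\sqrt R$ and $k\geq1$,
\begin{displaymath}
u_k(\tau)\leq-\frac\lambda2\,k^3+(1+\log R)\,k^2 .
\end{displaymath}
\end{lemma}

\noindent{\bf Proof.} We have $u_k(0)/k^3\to-\infty$ and, by \eqref{ideal}, $u_k(\tau)\leq u_k(0)+2k|\tau|$. So we can choose $R_0>1$ such that $u_k(\tau)\leq-\lambda k^3+k^2\log R_0$ for all $k$ and $|\tau|\leq1$. Let $R\geq R_0$. On the annulus $1\leq|\tau|\leq R$, put
\begin{displaymath}
\omega=1-\frac{\log|\tau|}{\log R}\,,\qquad\ell=1+\log R-\frac{|\tau|^2}{R^2}\geq\log R,\qquad U_k=-\lambda\,\omega\,k^3+\ell\,k^2 .
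\end{displaymath}
It is enough to prove that $u_k\leq U_k$ there, since $\omega\geq1/2$ for $|\tau|\leq\sqrt R$.

As $k\to\infty$, $u_k-U_k$ tends to $-\infty$ uniformly on the annulus. It therefore attains its maximum, with respect to both variables, at some $(k,\tau_0)$. Suppose that this maximum is positive. Then $k\geq1$ and $|\tau_0|>1$. Since $u_k\leq0$, we have $U_k(\tau_0)<0$, that is, $\lambda\omega k>\ell$ at $\tau_0$; in particular $|\tau_0|<R$. Maximality with respect to $k$ gives, at $\tau_0$,
\begin{align*}
\log\frac{a_{k+1}}{a_k}=u_{k+1}-2u_k+u_{k-1}&\leq U_{k+1}-2U_k+U_{k-1}\\
&=-6\lambda\omega k+2\ell\leq-4\log R .
\end{align*}
If $v$ is given by Lemma~\ref{Toda}, then $v-U_k$ has a local maximum at $\tau_0$. But
\begin{displaymath}
\Delta(v-U_k)(\tau_0)\geq-4kR^{-4}+4k^2R^{-2}>0,
\end{displaymath}
which is a contradiction. \qed
\bigskip

\noindent{\bf Proof of Theorem~\ref{Lower}.} If the conclusion fails for $A=A_V$, then $k^{-2}\log a_k(A)\to-\infty$. Let $n$ be large, let $P$ be given by Lemma~\ref{Twist}, and let $Z$ be the multiplication by $Q=\e^{-C_1n}P$ on $H^2_1$. Then $A(\tau)$ is the operator with symbol $V\e^{\tau Q-\overline{\tau Q}}$, so that $\|A(\tau)\|\leq1$. Apply Lemma~\ref{Circles} with $\lambda=4C_1+2$, $\tau=\e^{C_1n}$ and $R=\tau^2$. This is allowed for large $n$, because $R_0$ does not depend on $Z$. We obtain
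\begin{displaymath}
-C_1n^2\leq u_n(\tau)\leq-n^3+n^2,
\end{displaymath}
which is absurd for large $n$. \qed

\section{Fast speed}\label{fast}

We now come to the main result.

\begin{theorem}\label{Main}
Let $D_0\subset\D$ be an open disk. There are a real continuous function $V\not\equiv0$, with compact support in $D_0$, and a constant $C$ such that
\begin{equation}\label{main}
a_n(T_V)\leq\exp\Big(-n\,\log n\ \e^{-C\sqrt{\log\log n}}\,\Big)\qquad\text{for all large }n.
\end{equation}
In particular, $[a_n(T_V)]^{1/n}\to0$.
\end{theorem}

It is a consequence of the following statement. From now on, the operators $A_V$ act on $H^2_4$.

\begin{proposition}\label{Model}
There is a continuous function $U$, supported in $\overline D(0,2)$, with $\Re U(0)>0$, and such that for every large real $N$ we have $a_{r+1}(A_U)\leq\e^{-N}$ for some integer
\begin{displaymath}
r\leq\frac N{\log N}\,\e^{C\sqrt{\log\log N}}.
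\end{displaymath}
\end{proposition}

\noindent{\bf Proof of Theorem~\ref{Main}.} Since $A_{\Re U}=(A_U+A_U^*)/2$, we have $a_{2r+1}(A_{\Re U})\leq\e^{-N}$. Given a large $n$, take $N=n\log n\,\e^{-3C\sqrt{\log\log n}}$. Then $n\leq N\leq n^2$ and $2r<n$, so that $A_{\Re U}$ satisfies an estimate of the form \eqref{main}.

Choose $\overline D(z_0,4s)\subset D_0$, and define $V$ by $V\,dm_\alpha=\Re U((z-z_0)/s)\,dm$. The composition operator $\iota f=f(z_0+s\,\cdot)$ is bounded from $\mathfrak B_\alpha$ to $H^2_4$, and $T_V=s^2\iota^*A_{\Re U}\,\iota$. We conclude by \eqref{ideal}. \qed
\medskip

Let us outline the proof of Proposition~\ref{Model}. We start from a symbol $\e^{i(P+\overline P)}$ on $\D$, where $P'$ is very large near the unit circle, except close to its zeros. Up to very small errors, only tiny neighbourhoods of these zeros contribute to the operator. We cancel each contribution, up to a prescribed precision, by a small copy of the same kind of symbol, multiplied by a polynomial. The copies have their own critical points, which are treated in the same way. Beyond its prescribed precision a copy becomes visible, but it is expensive only over a short range of precisions. We spread these ranges out, so that few of them overlap.

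All the indices $i,j,J$ below are at least $J_0$, a large absolute integer. Inequalities that plainly hold when $J_0$ is large are used without comment. We put
\begin{displaymath}
r_j=1-\frac1j\,,\qquad t_j=\frac{2^j}{j^3}\,,\qquad X_j=\e^{t_j},\qquad Z_j=\{\zeta\,;\ \zeta^{2^j}=r_j^{2^j}\},
\end{displaymath}
so that $X_j^{7/4}\leq X_{j+1}\leq X_j^2$. For $w\in\D$, let
\begin{displaymath}
h_J(w)=\prod_{j\geq J}\big(1-(w/r_j)^{2^j}\big),\qquad P_J(w)=\int_0^wh_J,\qquad W_J=\e^{i(P_J+\overline{P_J})}.
\end{displaymath}
The zeros of $h_J$ are simple; they are the points of the sets $Z_j$, $j\geq J$. We have $|W_J|=1$ on $\D$ and $|P_J|\leq1$ on $D(0,3/4)$.

\begin{lemma}\label{Large}
Let $j>J$. If
\begin{displaymath}
r_{j-1}+\frac1{4j^2}\leq|w|\leq r_{j+1}-\frac1{4j^2}\qquad\text{and}\qquad\dist(w,Z_j)\geq X_j^{-5},
\end{displaymath}
then $|h_J(w)|\geq X_j^{13}$.
\end{lemma}

\noindent{\bf Proof.} For $i\leq j-2$, we have $(|w|/r_i)^{2^i}\geq(r_{i+1}/r_i)^{2^i}\geq2$, so the factor of index $i$ has modulus at least $1$. The factor of index $j-1$ has modulus at least
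\begin{displaymath}
\Big(1+\frac1{4j^2}\Big)^{2^{j-1}}-1\geq\exp\frac{2^j}{20j^2}=X_j^{j/20}.
\end{displaymath}
For $i>j$, we have $|w|/r_i\leq1-1/(4i^2)$, so the product of these factors has modulus at least $1/2$. Finally, if $|1-x^{d}|\leq1/2$, then $x$ lies within $2|1-x^d|$ of a $d$-th root of unity. Hence the factor of index $j$ has modulus at least $\frac12X_j^{-5}$. Altogether, $|h_J(w)|\geq\frac14X_j^{j/20-5}\geq X_j^{13}$. \qed
\medskip

We next need a partition of unity. Fix a smooth $\psi\colon\R\to[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, with $|\psi^{(k)}|\leq C^{k+1}k!^2$ for all $k$. For $0<a<b$, put $\psi_{a,b}(w)=\psi\big((|w|^2-a^2)/(b^2-a^2)\big)$. Since $\partial\overline w=0$,
\begin{equation}\label{Gevrey}
|\partial^k\psi_{a,b}|\leq C^{k+1}k!^2\,(b-a)^{-k}.
\end{equation}
We define
\begin{align*}
\chi_j&=\psi_{a,b},&&\text{with }a=r_{j-1}+\frac1{3j^2}\,,\quad b=r_{j-1}+\frac1{2j^2}\,;\\
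\eta_\zeta&=\psi_{a,b}(\cdot-\zeta),&&\text{with }a=X_j^{-4},\quad b=2X_j^{-4},\quad\text{for }\zeta\in Z_j .
\end{align*}
The supports of the $\eta_\zeta$, $\zeta\in Z_j$, are disjoint and lie where $\chi_{j+1}-\chi_j=1$. Hence $\theta_j=\chi_{j+1}-\chi_j-\sum_{\zeta\in Z_j}\eta_\zeta$ is non-negative and, for every $j$,
\begin{equation}\label{partition}
1=\chi_{j+1}+\sum_{i>j}\Big(\theta_i+\sum_{\zeta\in Z_i}\eta_\zeta\Big)\qquad\text{on }\D .
\end{equation}

\begin{lemma}\label{Rank}
Let $\|\cdot\|_\infty$ denote the norm of $H^\infty(\D)$.

{\rm 1.} If $j>J$, then for all $F,G\in H^\infty(\D)$,
\begin{displaymath}
\Big|\int\theta_jF\,\overline G\,W_J\,dm\Big|\leq\e^{-X_j^3}\|F\|_\infty\|G\|_\infty .
\end{displaymath}

{\rm 2.} Let $j\geq J$ and $\kappa=\chi_{j+1}-\sum_{\zeta\in S}\eta_\zeta$, where $S\subset Z_j$, and $S=\emptyset$ if $j=J$. There is a subspace $Y\subset H^\infty(\D)$, of codimension at most $2^{j+1}$, such that for $F\in Y$ and $G\in H^\infty(\D)$,
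\begin{displaymath}
\Big|\int\kappa F\,\overline G\,W_J\,dm\Big|\leq\e^{-X_j^3}\|F\|_\infty\|G\|_\infty .
\end{displaymath}
\end{lemma}

\noindent{\bf Proof.} Write $X=X_j$, $h=h_J$, and assume that $\|F\|_\infty,\|G\|_\infty\leq1$. Put
\begin{displaymath}
K=\lceil X^3\rceil,\qquad\varepsilon=X^{-8},\qquad R=X^{13},\qquad M=X^{11}.
\end{displaymath}
Let $u=\theta_j$ in the first case and $u=\partial\kappa$ in the second. At each point, at most one of the cut-off functions involved is not locally constant. So \eqref{Gevrey} gives, for $k\leq K$,
\begin{displaymath}
|\partial^ku|\leq C^{k+2}(k+1)!^2X^{4k+4}\leq M\,k!\,(2\varepsilon)^{-k}.
\end{displaymath}
By Lemma~\ref{Large}, used with the index $j+1$ near the support of $\partial\chi_{j+1}$ in the second case, $|h|\geq R$ on the $\varepsilon$-neighbourhood of the support of $u$. If $y$ is analytic and bounded by $1$ on that neighbourhood, Lemma~\ref{Phase} yields
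\begin{equation}\label{nonstat}
\Big|\int u\,y\,\overline G\,W_J\,dm\Big|\leq2\pi X^{11-K}\leq\frac12\,\e^{-X^3}.
\end{equation}
This proves 1.

For 2, put $s_0=r_j+\frac2{3(j+1)^2}$ and $s_1=r_j+\frac3{4(j+1)^2}$. By Lemma~\ref{Large}, $|h|\geq R$ for $s_0\leq|w|\leq s_1$. For $F$ analytic in $D(0,r_{j+1})$, let $\Pi F$ be the sum of the principal parts of $F/(ih)$ in that disk, and put $QF=F/(ih)-\Pi F$. The poles are simple and lie in $Z_J\cup\cdots\cup Z_j$, so $\Pi$ has rank less than $2^{j+1}$. On the circle $|w|=s$, with $s_0\leq s\leq s_1$, the function $\Pi F$ has only negative frequencies. Hence $\|QF\|_s\leq\|F\|_s/R$.

Define $F_0=F$, $F_{k+1}=-(QF_k)'$ and $y=\sum_{k<K}QF_k$. Summing the identities $F_k-F_{k+1}=(QF_k)'+ih\,QF_k+ih\,\Pi F_k$, we get
\begin{displaymath}
F=y'+ihy+F_K+ih\sum_{k<K}\Pi F_k .
\end{displaymath}
Let $Y$ be the kernel of the linear map $F\mapsto\sum_{k<K}\Pi F_k$. Its codimension is less than $2^{j+1}$.

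We have $\|g'\|_{s-d}\leq\|g\|_s/d$ for $0<d<s$. Take $d=(s_1-s_0)/K$, for which $1/(dR)\leq1/X$. By induction, $\|F_k\|_{s_1-kd}\leq X^{-k}$ for $k\leq K$. Thus $\|y\|_{s_0}\leq2/R$ and $\|F_K\|_{s_0}\leq X^{-K}$. On the disk $|w|\leq r_j+\frac7{12(j+1)^2}$, which contains the $\varepsilon$-neighbourhood of the support of $\kappa$, it follows that $|y|\leq1$ and $|F_K|\leq4(j+1)X^{-K}$. Now $(y'+ihy)\overline GW_J=\partial(y\overline GW_J)$, so that, for $F\in Y$,
\begin{displaymath}
\int\kappa F\,\overline G\,W_J\,dm=-\int(\partial\kappa)\,y\,\overline G\,W_J\,dm+\int\kappa F_K\overline G\,W_J\,dm .
\end{displaymath}
Each term on the right has modulus at most $\frac12\e^{-X^3}$, the first one by \eqref{nonstat}. \qed
\bigskip

We can now construct $U$. It is a sum of functions $U_v$, indexed by objects that we call \emph{cells}. A cell $v$ has a center $c_v$, a radius $\rho_v\leq1$, an index $J_v$, an integer \emph{level} $N_v$, and a polynomial $q_v$ in $w,\overline w$. This polynomial is divisible by $1-|w|^2$, has degree at most $641N_v$ in each variable, and is bounded by $1$ on $\D$. Writing $z=c_v+\rho_vw$, we put
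\begin{displaymath}
U_v(z)=q_v(w)\,W_{J_v}(w)\quad\text{if }|w|<1,\qquad U_v(z)=0\quad\text{otherwise}.
\end{displaymath}
This is a continuous function. With the same convention on $w$, we put
\begin{displaymath}
B_v=\chi_{J_v+1}(w)\,U_v,\qquad\Theta_{v,i}=\theta_i(w)\,U_v\quad(i>J_v).
\end{displaymath}

The \emph{root} cell $o$ has $c_o=0$, $\rho_o=1$, $J_o=J_0$, $N_o=1$ and $q_o=1-|w|^2$. The set $\mathcal T_j$ of cells of \emph{order} $j$ is defined by induction for $j>J_0$. For every cell $v$ with $J_v<j$ and every $\zeta\in Z_j$, we create one cell $u\in\mathcal T_j$, called a \emph{child} of $v$, with
\begin{displaymath}
c_u=c_v+\rho_v\zeta,\qquad\rho_u=X_j^{-1},\qquad J_u=j^2 .
\end{displaymath}
Its purpose is to cancel the function
\begin{displaymath}
E_u(z)=\eta_\zeta\big((z-c_v)/\rho_v\big)\,U_v(z),
\end{displaymath}
which is bounded by $1$ and supported in $\overline D(c_u,2X_j^{-4})$.

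The number $\nu_j$ of cells $v$ with $J_v<j$ equals $1+\sum_{i<\sqrt j}|\mathcal T_i|$, and $|\mathcal T_j|=2^j\nu_j$. By induction,
\begin{equation}\label{count}
\nu_j\leq2\cdot4^{\sqrt j}\leq2^j,\qquad|\mathcal T_j|\leq2^{j+1}4^{\sqrt j}\leq4^j .
\end{equation}
We number the cells of order $j$ as $u_l$, $0\leq l<|\mathcal T_j|$, and spread out their levels by setting
\begin{equation}\label{levels}
N_{u_l}=\Big\lceil X_j^{\,1+l/(2|\mathcal T_j|)}\Big\rceil,\qquad\text{so that}\quad X_j\leq N_u\leq2X_j^{3/2}<X_{j+1}.
\end{equation}
Finally, with $p_N$ as in Lemma~\ref{Kernel}, we define
\begin{displaymath}
q_u(w)=-(1-|w|^2)\int p_{N_u}(|w-\omega|^2)\,\frac{E_u(c_u+\rho_u\omega)}{(1-|\omega|^2)\,W_{J_u}(\omega)}\,dm(\omega).
\end{displaymath}
The integration is over $|\omega|\leq2X_j^{-3}$. Hence $|q_u|\leq CN_u^2X_j^{-6}\leq X_j^{-1}$ on $\D$, and the induction can proceed.

We put $U=\sum_vU_v$. By \eqref{count}, $\sum_{v\neq o}\sup|U_v|\leq\sum_j4^j/X_j<1/2$. So $U$ is continuous and $\Re U(0)>1/2$. The order increases strictly from a cell to its children, whence $|c_v|+\rho_v\leq1+\sum_jX_j^{-1}\leq2$, and $U$ is supported in $\overline D(0,2)$.

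\begin{lemma}\label{Cells}
The cells have the following properties.

{\rm 1.} If $u\neq o$, then $\|A_{E_u+B_u}\|\leq\e^{-5N_u/4}$.

{\rm 2.} If $i>J_v$, then $\|A_{\Theta_{v,i}}\|\leq\e^{-2X_i^2}$.

{\rm 3.} Let $i\geq J_v$, and let $\kappa$ be as in Lemma~\ref{Rank}, with $J=J_v$ and $j=i$. Then
\begin{displaymath}
a_{r+1}\big(A_{\kappa(w)U_v}\big)\leq\e^{-2X_i^2}\qquad\text{for }r=642\,N_v\,2^{i+1}.
\end{displaymath}
\end{lemma}

\noindent{\bf Proof.} Let $f,g$ be in the unit ball of $H^2_4$. In the variable $w$ of the cell under consideration they become functions $\tilde f,\tilde g$, bounded by $2$ on $\D$, by \eqref{point}.

1. Put $J=J_u$ and $H=(1-|w|^2)\,\chi_{J+1}W_J\,\tilde f\,\overline{\tilde g}$. On $D(0,3/4)$ we have $H=F\overline G-(wF)\overline{(wG)}$, with $F=\tilde f\e^{iP_J}$ and $G=\tilde g\e^{-iP_J}$, both bounded by $2\e$. So Lemma~\ref{Kernel} applies to the two terms of $H$, up to a constant factor. By Fubini's theorem,
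\begin{displaymath}
\int B_uf\,\overline g\,dm=-\rho_u^2\int\frac{E_u(c_u+\rho_u\omega)}{(1-|\omega|^2)W_J(\omega)}\,\Big[H(\omega)+O\big(N_u^24^{-N_u}\big)\Big]\,dm(\omega).
\end{displaymath}
The main term equals $-\int E_uf\,\overline g\,dm$. The error is at most $\e^{-5N_u/4}$, since $\log4>5/4$ and $N_u\geq X_{J_0}$.

2 and 3. A polynomial of degree $d$ that is bounded by $1$ on $[-1/2,1/2]$ has coefficients at most $C^d$. Applying this in each real variable, we can write
\begin{displaymath}
q_v=\sum_{0\leq b\leq641N_v}q_{v,b}(w)\,\overline w^{\,b},\qquad\sum_b\|q_{v,b}\|_\infty\leq C^{N_v}\leq C^{X_i},
\end{displaymath}
where the $q_{v,b}$ are analytic polynomials. Here we used $N_v\leq X_{J_v}$. We apply Lemma~\ref{Rank} to $F=q_{v,b}\tilde f$ and $G=w^b\tilde g$, and sum over $b$. In case 3, we restrict $f$ by the conditions $q_{v,b}\tilde f\in Y$ for all $b$, which define a subspace of codimension at most $r$. In both cases we get the bound $4\,C^{X_i}\e^{-X_i^3}\leq\e^{-2X_i^2}$. \qed
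\bigskip

\noindent{\bf Proof of Proposition~\ref{Model}.} Let $N\geq X_{J_0+1}$, and define $j$ by $X_j\leq N<X_{j+1}$; thus $N\leq X_j^2$. Call a cell \emph{open} if $N_v\leq N$, and \emph{closed} otherwise. By \eqref{levels}, the root and the cells of order $<j$ are open, while those of order $>j$ are closed. There are at most $4^{j+1}$ open cells.

For every cell $v$, put $i_v=\max(j,J_v)$. If $v$ is open, put
\begin{displaymath}
\kappa_v=\chi_{i_v+1}-\sum_{\zeta\in S_v}\eta_\zeta,
\end{displaymath}
where $S_v\subset Z_j$ corresponds to the closed children of $v$ of order $j$. This set is empty if $J_v\geq j$. By \eqref{partition}, an open cell satisfies
\begin{displaymath}
U_v=\kappa_v(w)U_v+\sum_{i>i_v}\Theta_{v,i}+\sum_{u\text{ closed child of }v}E_u .
\end{displaymath}
If $v$ is closed, then $i_v=J_v$ and all its children are closed, so the same formula holds with $B_v$ in place of $\kappa_v(w)U_v$. These series converge absolutely in $L^1$. Summing over $v$, we obtain
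\begin{equation}\label{split}
U=\sum_{v\text{ open}}\kappa_v(w)U_v+\sum_{u\text{ closed}}(E_u+B_u)+\sum_v\sum_{i>i_v}\Theta_{v,i}.
\end{equation}
By Lemma~\ref{Cells} and \eqref{count}, the last two sums define an operator of norm at most
\begin{equation}\label{errors}
\e^{-N}\sum_i4^i\e^{-X_i/4}+\sum_{i>j}2^i\e^{-2X_i^2}\leq\frac12\,\e^{-N}.
\end{equation}
It remains to approximate each term of the first sum within $\e^{-2N}$. We distinguish two kinds of open cells.
\smallskip

\emph{Cells with $N_v\leq4^{-j^2}N$.} We use the third part of Lemma~\ref{Cells}, with $i=i_v$. Since $j\leq i_v\leq j^2$, the error is at most $\e^{-2X_j^2}\leq\e^{-2N}$, and the total rank is at most
\begin{displaymath}
4^{j+1}\cdot642\cdot4^{-j^2}N\cdot2^{j^2+1}\leq2^{-j}N .
\end{displaymath}

\emph{Cells with $4^{-j^2}N<N_v\leq N$.} They have order $j$, because the other open cells satisfy $N_v\leq2X_j^{6/7}\leq4^{-j^2}X_j$. Their levels have logarithms in an interval of length $j^2\log4$. By \eqref{levels} and \eqref{count}, their number is at most
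\begin{displaymath}
1+\frac{2|\mathcal T_j|}{t_j}\,(j^2\log4+1)\leq Cj^54^{\sqrt j}.
\end{displaymath}
Each of them has radius $\e^{-t_j}$. By Lemma~\ref{Small}, rank $\lceil2N/t_j\rceil$ gives an error at most $\e^{-2N}$. The total rank is at most $Cj^84^{\sqrt j}2^{-j}N$.
\smallskip

We now collect these estimates, using \eqref{ideal}, \eqref{split} and \eqref{errors}. For some integer $r\leq Cj^84^{\sqrt j}2^{-j}N$,
\begin{displaymath}
a_{r+1}(A_U)\leq4^{j+1}\e^{-2N}+\frac12\,\e^{-N}\leq\e^{-N}.
\end{displaymath}
Finally, $t_j\leq\log N<t_{j+1}$ implies $2^{-j}\leq1/\log N$ and $j\leq3\log\log N$. This gives the required bound for $r$, and completes the proofs of Proposition~\ref{Model} and Theorem~\ref{Main}. \qed

\section{The case of the Fock space}\label{fock}

Let $\mathcal F^2$ be the space of entire functions in $L^2(\C,\e^{-|z|^2}dm)$. For $V$ bounded with compact support in $\C$, let $\widetilde T_V$ be the operator on $\mathcal F^2$ with form $\int Vf\overline g\,\e^{-|z|^2}dm$. If $V\geq0$ is continuous and not identically zero, Raikov and Warzel \cite{RW} and Melgaard and Rozenblum \cite{MR} proved that
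\begin{equation}\label{RW}
\log\big(n!\,a_n(\widetilde T_V)\big)=O(n).
\end{equation}
This is the law that is extended in \cite{PR} to symbols with separated positive and negative parts. It implies $\sum_{k\leq n}\log\big(k!\,a_k(\widetilde T_V)\big)=O(n^2)$. For general symbols, even this averaged form can fail at every large $n$.

\begin{corollary}
{\rm 1.} There is a real continuous $V\not\equiv0$, with compact support, such that for every $\gamma<1$ and all large $n$,
\begin{displaymath}
\sum_{k\leq n}\log\big(k!\,a_k(\widetilde T_V)\big)\leq-n^2(\log n)^\gamma .
\end{displaymath}

{\rm 2.} For every non-zero bounded $V$ with compact support, there is a constant $C$ such that $a_n(\widetilde T_V)\geq\e^{-Cn^2\log n}$ for infinitely many $n$.
\end{corollary}

\noindent{\bf Proof.} 1. Take $V=\e^{|z|^2}\Re U$. Then $\widetilde T_V=\iota^*A_{\Re U}\,\iota$, where $\iota\colon\mathcal F^2\to H^2_4$ is the restriction. This operator is diagonal on the monomials, with entries $4^k/\sqrt{\pi k!}$, so that $a_k(\iota)^2\leq C^k/k!$. Horn's inequality (\cite{GK}, Chapter~II, Section~4) gives
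\begin{displaymath}
\prod_{k\leq n}a_k(\widetilde T_V)\leq\prod_{k\leq n}a_k(\iota)^2\,a_k(A_{\Re U}),
\end{displaymath}
and $A_{\Re U}$ satisfies \eqref{main}.

2. Choose $R$ such that $V$ is supported in $D(0,R/2)$, and let $A$ be the operator on $H^2_R$ with symbol $V\e^{-|z|^2}$. After a dilation, the proof of Theorem~\ref{Lower} shows that $a_n(A)\geq\e^{-C_0n^2}$ infinitely often. Let $\Pi_d$ be the projection onto the polynomials of degree $<d$. We have $\|A-\Pi_dA\Pi_d\|\leq C2^{-d}$ and $a_n(\Pi_dA\Pi_d)\leq C^dd!\,a_n(\widetilde T_V)$. It suffices to take $d=\lceil2C_0n^2\rceil$. \qed
\bigskip

\noindent{\bf Remarks.}

1) In the construction of Section~\ref{fast}, about $\log N$ critical points are cancelled over a range of $\log N$ dyadic levels, and each costs a rank $N/\log N$ when its turn comes. This is why the method stops at $n\log n$. It suggests that $\sum_n1/\log(1/a_n(T_V))$, summed over large $n$, might diverge for every $V\neq0$. That would make \eqref{intro-upper} sharp in $\gamma$, but we have no proof of it.

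2) The symbol of Theorem~\ref{Main} is continuous but oscillates very rapidly. We do not know whether \eqref{question} has a positive answer for smooth symbols.

\begin{thebibliography}{99}

\bibitem{BES} F.~Bagemihl, P.~Erd\H{o}s and W.~Seidel, Sur quelques propri\'et\'es fronti\`eres des fonctions holomorphes d\'efinies par certains produits dans le cercle-unit\'e, Ann. Sci. \'Ecole Norm. Sup. 70 (1953), 135--147.

\bibitem{Bu} A.~L.~Bukhgeim, Recovering a potential from Cauchy data in the two-dimensional case, J. Inverse Ill-Posed Probl. 16 (2008), 19--33.

\bibitem{GK} I.~C.~Gohberg and M.~G.~Krein, \emph{Introduction to the theory of linear nonselfadjoint operators}, Amer. Math. Soc., 1969.

\bibitem{LQR} D.~Li, H.~Queff\'elec and L.~Rodr\'{\i}guez-Piazza, On approximation numbers of composition operators, J. Approx. Theory 164 (2012), 431--459.

\bibitem{Lu} D.~H.~Luecking, Finite rank Toeplitz operators on the Bergman space, Proc. Amer. Math. Soc. 136 (2008), 1717--1723.

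\bibitem{Ma} B.~Malgrange, Int\'egrales asymptotiques et monodromie, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 405--430.

\bibitem{MR} M.~Melgaard and G.~Rozenblum, Eigenvalue asymptotics for weakly perturbed Dirac and Schr\"odinger operators with constant magnetic fields of full rank, Comm. Partial Differential Equations 28 (2003), 697--736.

\bibitem{PR} A.~Pushnitski and G.~Rozenblum, On the spectrum of Bargmann--Toeplitz operators with symbols of a variable sign, J. Anal. Math. 114 (2011), 317--340.

\bibitem{RW} G.~Raikov and S.~Warzel, Quasi-classical versus non-classical spectral asymptotics for magnetic Schr\"odinger operators with decreasing electric potentials, Rev. Math. Phys. 14 (2002), 1051--1072.

\bibitem{Ro-survey} G.~Rozenblum, Finite rank Toeplitz operators in Bergman spaces, arXiv:0904.0171.

\bibitem{Ro} G.~Rozenblum, On lower eigenvalue bounds for Toeplitz operators with radial symbols in Bergman spaces, J. Spectr. Theory 1 (2011), 299--325.

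\end{thebibliography}

\end{document}
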